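\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\An}{\mathcal A_n}
\newcommand{\Dn}{\mathcal D_n}
\newcommand{\wt}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Valuations and Baer orderings on Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

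\begin{document}

\begin{abstract}
In a commutative ring, every maximal proper quadratic module contains one of $a$ and $-a$ for each $a$. This form of the Artin--Schreier theorem already fails for $2\times2$ matrices. We prove that it holds for the hermitian elements of every Weyl algebra $\An$, and of the enveloping algebra of every solvable Lie algebra. Thus the maximal proper quadratic modules of $\An$ are exactly its Baer orderings. We show that all of them arise by iterated Baer--Krull liftings along real valuations. As consequences we obtain an abstract Positivstellensatz for $\An$ with arbitrary constraints, and a local--global principle of Br\"ocker--Prestel type for hermitian forms over the Weyl skew fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Real algebra begins with the theorem of Artin and Schreier that a system of inequalities which leads to no algebraic contradiction holds in some ordering. In Prestel's version \cite{Pre}, inequalities may be added and multiplied by squares, and a consistent system holds in some semiordering. This version underlies the local--global principle of Br\"ocker and Prestel for weak isotropy of quadratic forms \cite{Bro,Pre}. It is also the version suited to operators, since a product of positive operators need not be positive.

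Let $A$ be an algebra with involution, and let $A_h$ be its set of hermitian elements. A \emph{quadratic module} is a set $M\subseteq A_h$ such that
\[
1\in M,\qquad M+M\subseteq M,\qquad c^*Mc\subseteq M\quad(c\in A).
\]
It is \emph{proper} if $-1\notin M$. It is a \emph{Baer ordering} if $M\cup-M=A_h$ and $M\cap-M=\{0\}$; see \cite{Hol}. Our main example is the Weyl algebra $\An(\C)$, with hermitian generators $x_1,\dots,x_n,p_1,\dots,p_n$ which commute except for $[x_j,p_j]=i$. It is the complexification of the real Weyl algebra $\An(\R)$, generated by the $x_j$ and the $ip_j$. We write $\Dn$ for its division algebra of fractions.

Orderings of $\mathcal A_1(\R)$ that are closed under multiplication were studied by Marshall and Zhang \cite{MZ}. Vuk\v{s}i\'c \cite{Vuk} classified them by constructing all valuations with residue field $\R$ and applying the Baer--Krull theorem. Their counterparts for rings with involution are Marshall's $*$-orderings \cite{Mar}. There are too few of these to control sums of hermitian squares (Example \ref{hardy}), and Cimpri\v{c} \cite{Cim} proposed to use maximal proper quadratic modules instead. He proved that for such a module $M$ the set $M\cap-M$ is the hermitian part of a prime ideal. He also observed that the other half of the commutative theorem, $M\cup-M=A_h$, fails for matrix algebras; see also \cite[\S3.2]{Sch2}. For $\An(\C)$, Schm\"udgen \cite{Sch1} and Cimpri\v{c} \cite{Cim} proved Positivstellens\"atze for elements with a positive definite leading form. For finite-dimensional algebras with involution, local--global principles for weak isotropy were studied in \cite{LSU}.

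\subsection{Results}
Our main result is that the missing half of the theorem holds for Weyl algebras in all dimensions. For a finite-dimensional real Lie algebra $\g$, let $U(\g)$ be its complex enveloping algebra, with $X^*=-X$ for $X\in\g$.

\begin{theorem}\label{main}
Let $A$ be $\An(\C)$, $\An(\R)$, or $U(\g)$ with $\g$ solvable. Then every maximal proper quadratic module $M$ of $A$ satisfies $M\cup-M=A_h$. For the Weyl algebras, the maximal proper quadratic modules are exactly the Baer orderings.
\end{theorem}

In other words, any consistent system of inequalities between differential operators remains consistent after adding one of $a\ge0$ and $a\le0$, whatever the hermitian operator $a$. In the commutative case this is a short computation, and valuations are derived from the ordering afterwards. That computation is not available here. We proceed in the opposite direction and construct a valuation first.

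In Section \ref{s2} we introduce a class of division algebras, called regular towers, which contains $\Dn$. In Section \ref{s3} we describe real valuations on a skew polynomial algebra over a tower. We use the augmented valuations of MacLane \cite{Mac}, which were adapted to skew polynomial rings in \cite{GMR} and to the first Weyl algebra in \cite{Vuk}. In Section \ref{s4} we show that the residue algebra of a nontrivial valuation on a regular tower is a regular tower of smaller dimension. Unlike the valuations in \cite{Vuk}, ours may have noncommutative residue algebras.

Section \ref{s5} contains the central step: every proper quadratic module of a tower other than $\C$ is compatible with a nontrivial real valuation. In Section \ref{s6} we deduce Theorem \ref{main} and a recursive description of all Baer orderings of $\Dn$ (Theorem \ref{total}). We also obtain a Positivstellensatz (Corollary \ref{pos}) and a local--global principle for hermitian forms (Corollary \ref{hasse}).

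These results provide the Artin--Schreier part of a real algebraic geometry for $\An$. We do not prove the Artin--Lang part, which would say that an operator that is nonnegative in the Schr\"odinger representation lies in every Baer ordering. In particular, we do not settle Hilbert's 17th problem for Weyl algebras as discussed in \cite{Sch2,SS}.

\section{Cones and towers}\label{s2}

Unless stated otherwise, algebras are unital complex $*$-algebras and subalgebras are $*$-stable. We put $\re a=(a+a^*)/2$, and $Z(A)$ is the centre of $A$.

\subsection{Cones and valuations}
A \emph{cone} is a nonempty set $M\subseteq A_h$ closed under addition and under all maps $m\mapsto c^*mc$. It need not contain $1$. It is \emph{pointed} if $M\cap-M=\{0\}$, and \emph{total} if in addition $M\cup-M=A_h$. For hermitian $g$ we have
\begin{equation}\label{pol}
4\re(ugv)=(u^*+v)^*g(u^*+v)-(u^*-v)^*g(u^*-v).
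\end{equation}
Hence $M\cap-M$ and $M-M$ are the hermitian parts of $*$-ideals. In a simple algebra, a cone is therefore pointed or equal to $A_h$.

A \emph{seminorm} is an ultrametric, submultiplicative, $*$-invariant map $\rho:A\to\R_{\ge0}$ with $\rho(0)=0$ and $\rho(\C^\times)=1$. A \emph{valuation} is a multiplicative seminorm with zero kernel. Thus all our valuations are real, and we write them multiplicatively. Completions are separated. The algebra
\[
\gr A=\bigoplus_{\gamma>0}\{\rho\le\gamma\}/\{\rho<\gamma\}
\]
is graded by $\R_{>0}$. We call $\gamma$ the \emph{weight}, and write $\bar a$ for the initial form of $a$. A seminorm bounded above by a valuation agrees with it on every division subalgebra.

A cone $M$ is \emph{compatible} with $\rho$ if $\rho(m+m')=\max\{\rho(m),\rho(m')\}$ for all $m,m'\in M$. It is \emph{dense} if it is $\rho$-dense in $A_h$. The closure of a cone is a cone.

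\begin{lemma}\label{dense}
\begin{enumerate}
\item A cone $M$ is dense if and only if there are $m_\pm\in M$ with $\rho(m_\pm\mp1)<1$.
\item For a valuation on a division algebra, $M$ is compatible if and only if it is not dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $m=\pm1+e$ with $\rho(e)<1$ and $c=1\mp e/2$, then $\rho(cmc\mp1)\le\rho(e)^2$. By iteration, the closure of $M$ contains $\pm1$, so it is $A_h$. The converse is clear.

(2) A dense cone is not compatible, by (1). Conversely, let $m$ and $m'=-m+e$ be in $M$, with $|e|<|m|$. For $c=1+m^{-1}e/2$ we get $|c^*m'c+m|\le|e|^2/|m|$. By iteration, the closure of $M$ contains $-m$. It is not pointed, so it is $A_h$.
\end{proof}

\subsection{Towers}
A \emph{graded division algebra} is an algebra $G$ graded by $\R_{>0}$ in which all nonzero homogeneous elements are invertible. We write $G\wt\gamma$ for its part of weight $\gamma$, and $\Gamma(G)$ for its group of weights. Ordinary division algebras are those concentrated in weight $1$. In $G[\theta;\delta]$ the variable $\theta$ is always hermitian and homogeneous, and $[\theta,a]=\delta(a)$ for $a\in G$. The algebra of homogeneous fractions is denoted $G(\theta;\delta)$. The case $\delta=0$ is allowed.

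\begin{definition}
A \emph{tower} is a graded division algebra $G$ with a chain $\C=G_0\subseteq\dots\subseteq G_s=G$ of graded division subalgebras in which each step has one of two types:
\begin{enumerate}
\item[(A)] $G_j$ is generated over $G_{j-1}$ by homogeneous elements that are central in $G_j$ and algebraic over $Z(G_{j-1})$;
\item[(D)] $G_j=G_{j-1}(\theta;\delta)$.
\end{enumerate}
The members $G_j$ reached by a step of type (D) are \emph{marked}. Their number is the \emph{dimension} of the tower.
\end{definition}

A step of type (A) may be trivial or infinite. It satisfies $G_j=G_{j-1}\otimes_{Z(G_{j-1})}Z(G_j)$. The next lemma is classical; compare \cite{Ami}.

\begin{lemma}\label{ideal}
Let $G$ be a graded division algebra. Every nonzero graded ideal $J$ of $G[\theta;\delta]$ is generated by a central homogeneous polynomial $F=\theta^d+F_1\theta^{d-1}+\cdots$. If $d\ge1$, then $\theta+F_1/d$ is central. If $J^*=J$, then $F$ and $F_1$ are hermitian.
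\end{lemma}

\begin{proof}
Take $F\in J$ homogeneous and monic of least degree. It is unique and generates $J$. Its commutators with $G$ and $\theta$ have smaller degree, so they vanish. Their coefficients of $\theta^{d-1}$ give $d\delta(a)+[F_1,a]=0$ and $\delta(F_1)=0$. The last claim follows from uniqueness.
\end{proof}

\begin{lemma}\label{geom}
Let $G$ be a tower with centre $C$.
\begin{enumerate}
\item Every element of $G$ that is algebraic over $C$ lies in $C$.
\item If $X$ is a central homogeneous variable and $P\in C[X]$ is homogeneous and irreducible, then $G[X]/(P)$ is a graded division ring.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $G$ is an Ore domain, and its full ring of fractions $T$ is an ungraded tower. The centre $k$ of $T$ is the fraction field of $C$. Indeed, the denominators of an element of $k$ form an ideal of $G$. A nonzero element of this ideal with the fewest homogeneous components, normalized so that one of them is $1$, is central.

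We claim that $T\otimes_kk'$ is a domain for every field $k'\supseteq k$. This gives (1), by factoring a minimal polynomial over $\bar k$. It gives (2), because $G[X]/(P)$ is then a graded domain that is finite over $G$.

We prove the claim along the chain. Steps of type (A) clearly preserve it. Assume it for $T$, and let $T'=T(\theta;\delta)$ have centre $k_1$. If $\delta$ is inner, we may take $\delta=0$. Then $k_1=k(\theta)$, and $T'\otimes_{k_1}k'$ is an Ore localization of the domain $T\otimes_kk'$.

If $\delta$ is outer, then $T[\theta;\delta]$ is simple by Lemma \ref{ideal}, with centre $k_1\subseteq k$. Hence $R=(T\otimes_{k_1}k')[\theta;\delta]$ is simple. Since $k\otimes_{k_1}k'$ embeds in a product of fields, $T\otimes_{k_1}k'$ is reduced, and so is $R$. A reduced simple ring is a domain, and $T'\otimes_{k_1}k'$ is an Ore localization of $R$.
\end{proof}

Let $K\subseteq G$ be a graded division subalgebra. An element of $G$ is \emph{unipotent over $K$} if it lies in a set $W=Ke_1+\dots+Ke_m$, where the \emph{generators} $e_l$ are homogeneous and
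\[
[e_l,K]\subseteq Ke_1+\dots+Ke_{l-1}\qquad(1\le l\le m).
\]
Equivalently, $W$ is a graded $K$-bimodule of finite length whose composition factors are shifts of $K$. This property passes to graded subbimodules and to extensions. The unipotent elements form a graded subalgebra, which contains $K$ and its centralizer.

\begin{definition}
A tower is \emph{regular} if each homogeneous element has the form $u^{-1}v$, with $u,v$ homogeneous and unipotent over every marked member.
\end{definition}

\begin{proposition}\label{solv}
Let $\g$ be solvable and let $\mathfrak p$ be a prime $*$-ideal of $U(\g)$. Then $U(\g)/\mathfrak p$ is an Ore domain, and its division algebra of fractions $D$ is a regular tower. Also, $\Dn$ is a regular tower of dimension $2n$.
\end{proposition}

\begin{proof}
The quotient is a noetherian domain by \cite[3.7.2]{Dix}. Choose a full flag of subalgebras $\g_j$ that passes through $[\g,\g]$, with each an ideal in the next. Let $D_j\subseteq D$ be the division algebra generated by $\g_j$. Take $\theta\in i\g_j\setminus i\g_{j-1}$. The map $D_{j-1}[\theta;\ad\theta]\to D_j$ is either injective or has a kernel as in Lemma \ref{ideal}. So the step has type (D) or (A).

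By the theorems of Lie and Engel, $\g_j$ acts on $\g/\g_j$ by strictly triangular matrices in some basis. The element $1$, followed by lifts of this basis, is a list of generators as above. Hence all of $U(\g)/\mathfrak p$ is unipotent over $D_j$. For $\Dn$, the same argument applies when we adjoin $x_1,\dots,x_n,p_1,\dots,p_n$ in this order.
\end{proof}

\section{Valuations on $K[\theta;\delta]$}\label{s3}

Let $K$ be a valued division algebra and $S=K[\eta;\delta]$. If $|\delta(a)|\le r|a|$ for all $a\in K$, then
\[
\nu\Big(\sum a_k\eta^k\Big)=\max_k|a_k|r^k
\]
is the \emph{Gauss valuation} of radius $r>0$, and $\gr S=(\gr K)[\bar\eta;\bar\delta]$. It does not change if we add to $\eta$ a hermitian element of $K$ of value at most $r$.

We say that $f\ne0$ has a \emph{gap} $\beta<1$ if $\nu([f,h])\le\beta\nu(f)\nu(h)$ for all $h\in S$. In that case $\bar f$ is central. The existence of a gap depends only on $\bar f$. If $\bar f$ is known to be central, the Leibniz rule shows that it suffices to find such a bound for $h\in K$.

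\begin{lemma}\label{aug}
Suppose that $G=\gr K$ is a tower and that $\bar\eta$ is central. Let $\varphi\in S$ be hermitian and monic of degree $d$, with $\nu(\varphi)=r^d$ and with gap $\beta$. Suppose that $\bar\varphi$ is irreducible in $Z(G)[\bar\eta]$, and put $G'=G[\bar\eta]/(\bar\varphi)$. For $\beta<\tau<1$ define
\[
\nu_\tau\Big(\sum f_k\varphi^k\Big)=\max_k\tau^k\nu(f_k\varphi^k)\qquad(\deg f_k<d).
\]
\begin{enumerate}
\item $\nu_\tau\le\nu$ is a valuation. Its graded algebra is the polynomial algebra over $G'$ in the initial form of $\varphi$, which is central.
\item The $\nu_\tau$-completion of $S$ contains a complete division subalgebra $K'\supseteq K$ with $[\eta,K']\subseteq K'$ and $\gr K'=G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\tau=1$ the formula gives $\nu$. Hence $\nu_\tau(h\varphi^k)\le\tau^k\nu(h\varphi^k)$ for all $h\in S$. Let $f,g$ be nonzero of degree less than $d$. Then
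\[
f\varphi^k\cdot g\varphi^l=\sum_j\binom kj f\,(\ad\varphi)^j(g)\,\varphi^{k+l-j}.
\]
The $j$th term has value at most $(\beta/\tau)^j\nu_\tau(f\varphi^k)\nu_\tau(g\varphi^l)$. For $j=0$, write $fg=q\varphi+s$ with $\deg s<d$. By Lemma \ref{geom}, $G'$ is a domain, so $\nu(s)=\nu(fg)>\nu_\tau(q\varphi)$. This proves submultiplicativity and identifies the graded algebra, which is a domain. Invariance under $*$ follows from $(f\varphi^k)^*=\varphi^kf^*$.

(2) Let $\partial$ be the derivation of $S$ with $\partial K=0$ and $\partial\eta=1$. It commutes with $*$ and with $\ad\eta$, and $\nu(\partial f)\le\nu(f)/r$. Therefore $\nu_\tau(\partial h)\le\nu_\tau(h)/(\tau r)$. The induced derivation of the graded algebra is differentiation over $G'$, multiplied by the unit $\overline{\partial\varphi}$. Its kernel is $G'$.

Choose $u$ of degree less than $d$ with $\nu_\tau(u\,\partial\varphi-1)<1$. For $h=f\varphi^k$ with $\deg f<d$, put $w=fu\varphi^{k+1}/(k+1)$. Then $\nu_\tau(w)=\tau r\,\nu_\tau(h)$, and
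\[
\partial w-h=\frac{\partial(fu)\varphi^{k+1}}{k+1}
+\sum_{a=0}^k\frac{fu[\varphi^a,\partial\varphi]\varphi^{k-a}}{k+1}
+f(u\,\partial\varphi-1)\varphi^k .
\]
Relative to $\nu_\tau(h)$, the three parts are bounded by $\tau$, $\beta/\tau$ and $\nu_\tau(u\,\partial\varphi-1)$. These constants are less than $1$ and independent of $h$. By successive approximation, every $h$ in the completion equals $\partial w$ for some $w$ with $\nu_\tau(w)\le\tau r\,\nu_\tau(h)$.

Let $K'$ be the kernel of $\partial$ in the completion. Then $\gr K'\subseteq G'$. If $\deg f<d$, solving $\partial w=\partial f$ gives $f-w\in K'$ with $\nu_\tau(w)\le\tau\nu(f)$. Hence $\gr K'=G'$. Since $K'$ is complete, it is a division algebra.
\end{proof}

\begin{theorem}\label{struct}
Let $K$ be a division algebra, and let $\mu$ be a multiplicative seminorm on $S=K[\theta;\delta]$ such that $\gr K$ is a tower. Then the completion $\hat S$ contains a complete division subalgebra $L\supseteq K$ such that $[\theta,L]\subseteq L$, the step $\gr K\subseteq\gr L$ has type {\rm(A)}, and one of the following holds:
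\begin{enumerate}
\item[(i)] $\gr S=\gr L$;
\item[(ii)] for some hermitian $\eta\in\theta+L$, the subalgebra $L[\eta]$ is a skew polynomial algebra on which $\mu$ is a Gauss valuation.
\end{enumerate}
\end{theorem}

\begin{proof}
By Zorn's lemma, choose $L$ maximal with the properties listed before (i). Regard $\mu$ as a seminorm on the abstract algebra $L[\theta;\ad\theta]$, which has dense image in $\hat S$. Let $r=\inf_{\zeta\in L}\mu(\theta-\zeta)$; it suffices to use hermitian $\zeta$. If $r=0$, then $\theta\in L$ and (i) holds. Assume $r>0$. Each hermitian $\zeta$ gives a Gauss valuation in the variable $\theta-\zeta$, of radius $\mu(\theta-\zeta)$, which bounds $\mu$ from above.

\emph{Suppose that the infimum is attained}, at $\eta=\theta-\zeta$, with Gauss valuation $\nu$. If $\mu=\nu$, then (ii) holds. Otherwise apply Lemma \ref{ideal} to the kernel of $\gr_\nu\to\gr_\mu$. After shifting $\eta$, the element $\bar\eta$ is central and the kernel is generated by a central hermitian polynomial of some degree $d$. This polynomial is irreducible because $\gr_\mu$ is a domain, and $d\ge2$ by the minimality of $r$.

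Let $\varphi$ be a monic hermitian lift. We have $\mu=\nu$ in degrees below $d$, so
\[
\nu([\varphi,a])=\mu([\varphi,a])\le\mu(\varphi)|a|\qquad(a\in L).
\]
As $\mu(\varphi)<\nu(\varphi)$, the polynomial $\varphi$ has a gap. For $\tau$ near $1$ we have $\mu\le\nu_\tau$. The division algebra of Lemma \ref{aug}(2) then maps isometrically into $\hat S$, contrary to the maximality of $L$.

\emph{Suppose that the infimum is not attained.} Choose hermitian $\eta_j=\theta-\zeta_j$ whose values $r_j$ decrease strictly to $r$. Their Gauss valuations satisfy $\nu_1\ge\nu_2\ge\dots\ge\mu$. Call $f$ \emph{stable} if $\nu_j(f-a)<|a|$ for some $j$ and some $a\in L$. Every $\theta-\zeta$ with $\zeta\in L$ is stable, since $\mu(\theta-\zeta)>r_j$ for large $j$. We show by induction on the degree that every $f\ne0$ is stable, which gives (i).

Let $\deg f\ge1$. After multiplying $f$ by an element of $L^\times$, we may assume $\nu_j(\partial f-1)<1$. Then $f=\eta_j+a+h$ with $a\in L$ and $\nu_j(h)<r_j$. If $|a|>r_j$, we are done. Otherwise, repeated division by $\eta_j+a$ converges in the $\nu_j$-completion. It gives $\eta_j=qf+b$ with $b\in L$ and $\nu_j(q-1)<1$. So $f=q^{-1}(\eta_j-b)$ is stable.
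\end{proof}

\begin{corollary}\label{grtower}
For every valuation on an ungraded tower $D$, the algebra $\gr D$ is a tower of dimension at most $\dim D$. It is regular if $D$ is.
\end{corollary}

\begin{proof}
Apply Theorem \ref{struct} along the chain. A step of type (D) gives a step of type (A), followed in case (ii) by one of type (D). A finite step of type (A) over $K$ is a proper quotient of $K[\theta]$ with $\theta$ central, by the primitive element theorem. There only case (i) can occur. An infinite step of type (A) is a directed union of finite ones. Thus $\gr D$ is a tower, and its marked members have the form $\gr D_j$ with $D_j$ marked.

It remains to show that initial forms of elements unipotent over $K=D_j$ are unipotent over $\gr K$. Let $W=W'\oplus Ke$ with $[e,K]\subseteq W'$. If the distance from $e$ to $W'$ is not attained, then $\gr W=\gr W'$. Otherwise we may assume that it equals $|e|$. Then $\gr W=\gr W'\oplus(\gr K)\bar e$ and $[\bar e,\gr K]\subseteq\gr W'$. Induction on the length of $W$ finishes the proof.
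\end{proof}

\section{Residue algebras of towers}\label{s4}

The residue algebra of a valuation on $D$ is $(\gr D)\wt1$. The parts of weight $1$ of the members of a tower need not form a tower, because conjugation by elements of other weights introduces automorphisms. We remove these automorphisms by passing to centralizers. Write $H^\ell$ for the centralizer of $\ell$ in $H$. The first lemma is the usual slice argument for a locally nilpotent derivation.

\begin{lemma}\label{slice}
Let $H\subseteq G$ be graded division algebras, and let $0\ne\ell\in H$ be homogeneous and hermitian. Put $N_m=\ker(\ad\ell)^m\cap H$ for $m\ge1$.
\begin{enumerate}
\item Either $N_m=H^\ell$ for all $m$, or there is a hermitian $y\in H\wt1$ with $[y,H^\ell]\subseteq H^\ell$ and $N_m=\bigoplus_{k<m}H^\ell y^k$ for all $m$.
\item If $u\in G$ is unipotent over $H$ and is killed by a power of $\ad\ell$, then $u$ is unipotent over $H^\ell$. The weights of the new generators can be chosen among those of the old ones.
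\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N_2\ne N_1$, choose a homogeneous $w$ with $0\ne c=[\ell,w]\in H^\ell$. Then $y=\re(i\ell c^{-1}w)$ satisfies $\ell y\ell^{-1}=y+i$, and hence $[y,H^\ell]\subseteq H^\ell$. The operator $\Delta:h\mapsto\ell h\ell^{-1}-h$ on $H$ has $\ker\Delta^m=N_m$. It acts on polynomials in $y$ as a difference operator, which lowers the degree by exactly one and is surjective. The claim follows by induction on $m$.

(2) Let $W$ be an $H$-bimodule that exhibits the unipotence of $u$. Then $W\cap\ker(\ad\ell)^m$ is an $H^\ell$-bimodule. It has a finite filtration whose factors embed in the corresponding shifts of $N_m$. Now apply (1).
\end{proof}

\begin{lemma}\label{cent}
Let $G$ be a tower, and let $\ell\in Z(G_j)$ be homogeneous, hermitian and not central in $G$. Then the algebras $G_k^\ell$ form a tower of smaller dimension, whose marked members are centralizers in marked members of $G$.
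\end{lemma}

\begin{proof}
For $k\le j$ nothing changes. For $k>j$, a step of type (A) remains of type (A). Let $G_k=H(\theta;\delta)$ with $\ell\in H$, and suppose that $G_k^\ell\ne H^\ell$.

Expand a homogeneous element of $G_k^\ell\setminus H^\ell$ as a Laurent series in $\theta^{-1}$. Its leading coefficient commutes with $\ell$. We subtract the leading term if it has degree $0$, and then divide by the leading coefficient. This gives an element $\theta^m+a\theta^{m-1}+\cdots$ of $G_k^\ell$ with $m\ne0$. Hence $m\delta(\ell)+[a,\ell]=0$, so $\theta'=\theta+\re a/m$ commutes with $\ell$.

Write a homogeneous $f\in G_k^\ell$ as $P^{-1}Q$, with $P,Q\in H[\theta']$ and $P$ monic of least degree. Since $[\ell,P]f=[\ell,Q]$, both commutators vanish. Thus $G_k^\ell=H^\ell(\theta';\ad\theta')$.

So each step of type (D) either survives or becomes trivial. If all of them survive, then $G_k^\ell=G_k$ for all $k$ by induction, which is excluded.
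\end{proof}

\begin{theorem}\label{residue}
Let $G$ be a regular tower with $\Gamma(G)\ne1$, and let $E=G\wt1$.
\begin{enumerate}
\item $E$ is a regular tower of dimension less than $\dim G$.
\item For each $\gamma\in\Gamma(G)$ there are an additive bijection $\Phi:E_h\to G\wt\gamma_h$ and a ring automorphism $\alpha$ of $E$ such that
\[
\Phi(c^*ec)=\alpha^{-1}(c)^*\,\Phi(e)\,\alpha^{-1}(c)\qquad(c\in E,\ e\in E_h).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be the algebra of elements that are unipotent over all marked members. The centres $Z(G_j)$ commute with each other and lie in $U$. If $G_j$ is marked and $\ell\in Z(G_j)$, then $\ad\ell$ is locally nilpotent on $U$.

\emph{Passing to centralizers.} Put $G^{(0)}=G$. Suppose that some homogeneous hermitian $\ell$ in the centre of a marked $G_j$ is not central in $G^{(a)}$. Then let $G^{(a+1)}$ be its centralizer in $G^{(a)}$. By Lemma \ref{cent}, this process stops at a tower $B=G^{(t)}$ with members $B_j=B\cap G_j$, and $\dim B\le\dim G-t$.

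Every homogeneous element of $G^{(a)}$ is a fraction of elements of $U\cap G^{(a)}$. To pass from $a$ to $a+1$, take an equation $uf=v$ with $f\in G^{(a+1)}$, and apply the highest power of $\ad\ell$ that does not kill $u$. Lemma \ref{slice}(1) now gives
\begin{equation}\label{ysteps}
G^{(a)}=G^{(a+1)}(y_a;\ad y_a),\qquad y_a\text{ hermitian of weight }1 .
\end{equation}
By repeated use of Lemma \ref{slice}(2), $U$ is unipotent over every marked $B_j$. In the same way, starting from $G=G\cdot1$, it is unipotent over every $G^{(a)}$, with generators of weight $1$.

All the centres $Z(G_j)$ lie in $Z(B)$. For marked $G_j$ this holds by construction, and for the others it follows by induction from Lemma \ref{geom}(1). A step of type (D) with $\delta\ne0$ adds no weights. So $\Gamma(G_j)$ is generated by the weights of the $Z(G_k)$ with $k\le j$. Consequently:
\begin{enumerate}
\item[($\dagger$)] every $\gamma\in\Gamma(G_j)=\Gamma(B_j)$ is the weight of a nonzero hermitian element $g_\gamma\in B_j\cap Z(B)$ with $g_\gamma^{\pm1}\in U$.
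\end{enumerate}

\emph{Proof of {\rm(1)}.} By ($\dagger$), a step of type (A) in $B$ gives a step of type (A) in weight $1$. Let $B_j=B_{j-1}(\theta;\delta)$. If the weight of $\theta$ has finite order $e$ modulo $\Gamma(B_{j-1})$, then $B_j\wt1$ arises from $B_{j-1}\wt1$ by a step of type (D) with variable $g_\gamma^{-1}\theta^e$. If the order is infinite, then $B_j\wt1=B_{j-1}\wt1$. The latter happens at the first $j$ with $\Gamma(B_j)\ne1$. Appending the parts of weight $1$ of the steps \eqref{ysteps}, we make $E$ a tower of dimension at most $(\dim B-1)+t<\dim G$.

By ($\dagger$), every element of $E$ is a fraction of elements of $U\wt1$. These are unipotent over each $G^{(a)}\wt1$, since the generators have weight $1$. They are also unipotent over each marked $B_j\wt1$: discard the generators whose weight is not in $\Gamma(B_j)$, and divide the others by suitable $g_\gamma$. Hence $E$ is regular.

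\emph{Proof of {\rm(2)}.} Let $g=g_\gamma$ and $\sigma(u)=gug^{-1}$. Since $U$ is unipotent over $B$ and $g\in Z(B)$, the map $\sigma-1$ is locally nilpotent on $U$. So $\alpha=\exp(\frac12\log\sigma)$ is a graded ring automorphism of $U$, and it extends to $G$. We have $\alpha^2=\sigma$. Also $\alpha(u)^*=\alpha^{-1}(u^*)$, because $\sigma(u)^*=\sigma^{-1}(u^*)$. The map $\Phi(e)=\alpha(e)g$ has the required properties, since $\alpha(c)g=g\alpha^{-1}(c)$.
\end{proof}

\section{Compatibility with cones}\label{s5}

To construct a valuation compatible with a cone, we start from a Gauss valuation for which the cone is not dense. We then decrease the valuation as far as possible without making the cone dense.

\subsection{Decreasing a Gauss valuation}\label{ss51}
In this subsection $K$ is a nontrivially valued division algebra such that $G=\gr K$ is a tower. The algebra $S=K[\eta;\delta]$ carries a Gauss valuation $\nu$ of radius $r$, and $H=\gr S$. We fix a cone $M$ in $S$ with $M-M=S_h$, which is neither dense nor compatible with $\nu$.

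To measure cancellation in $M$, put
\[
\omega(f)=\max_{\lambda\in\{\pm1,\pm i\}}\dist_\nu\big(\re(\lambda f),M\big),
\qquad \kappa(f)=\frac{\omega(f)}{\nu(f)}\quad(f\neq0).
\]
The function $\omega\le\nu$ is ultrametric, and is invariant under $*$ and $\C^\times$. By Lemma \ref{dense}, $\omega(1)=1$. Applying \eqref{pol} to $\re f$ and $\re(if)$ gives
\begin{equation}\label{bal}
\kappa(ufv)\le\kappa(f)\max\Big\{\frac{\nu(u)}{\nu(v)},\frac{\nu(v)}{\nu(u)}\Big\}.
\end{equation}
The condition $\kappa(f)<1$ depends only on $\bar f$. Let $\cN$ consist of $0$ and all such $\bar f$. A nonzero hermitian homogeneous $h$ lies in $\cN$ exactly when both $\pm h$ are initial forms of elements of $M$. Hence $\cN\ne0$. Each $\cN\wt\gamma$ is a $*$-stable vector space, and $u\cN v\subseteq\cN$ when $u$ and $v$ have the same weight. The restriction on the weights is the main difficulty.

\begin{lemma}\label{step1}
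There are a central, monic, hermitian, homogeneous $F\in H$ and a nonzero homogeneous $z\in G$ such that $zF\in\cN$.
\end{lemma}

\begin{proof}
In this proof we write $\eta$ for $\bar\eta$. If $r\notin\Gamma(G)$, then $\eta$ is central.

\emph{Suppose that $\Gamma(G)$ is dense.} Take $zF\in\cN$ nonzero, with $F$ monic of least degree. Let $a\in G$ have weight close to $1$. By \eqref{bal}, $(zaz^{-1})(zF)a^{-1}\in\cN$. So $z(aFa^{-1}-F)\in\cN$, and this element is zero by minimality. Such elements $a$ generate $G$, so $F$ commutes with $G$.

If $\eta$ is not central, choose $a\in G$ such that $\eta_1=\eta a$ has weight $1$. Then $z[F,\eta_1]$ lies in $\cN$ and has smaller degree. Hence $F$ commutes with $\eta$. Finally, $zF^*\in\cN$, so $F^*=F$.

\emph{Suppose that $\Gamma(G)$ is cyclic.} If $r$ has infinite order modulo $\Gamma(G)$, then all homogeneous elements have the form $z\eta^k$, and we are done. Otherwise put $H'=H$ and $\cN'=\cN$ if $r\in\Gamma(G)$. If $r\notin\Gamma(G)$, put $H'=H[\eta^{-1}]$ and $\cN'=\bigcup_k\eta^{-2k}\cN$.

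The weights of $H'$ form a cyclic group. Its generator $\varepsilon<1$ is the weight of a unit $\pi$. The ring $R=H'\wt1$ is a principal ideal domain. Its nonzero ideals commute, each is generated on both sides by one element, and each is a finite product of maximal ideals \cite[Ch.~3]{Jac}. Let $\sigma$ be conjugation by $\pi$. Each $\cN'\wt{\varepsilon^k}$ is an $R$-bimodule, so it equals $I_k\pi^k$ for an ideal $I_k$. We claim that
\begin{equation}\label{gcd}
J^2\subseteq I_{k+1},\qquad\text{where }J=I_k+\sigma(I_k).
\end{equation}

Assume $I_k\ne0$, and write $N=I_k\pi^k$. The bimodule $J\pi^{k+1}=N\pi+\pi N$ is $*$-stable, so $\pi^{k+1}J^*=J\pi^{k+1}$. Let $c^*$ generate $J$. Then
\[
c^*N\pi+\pi Nc=J^2\pi^{k+1}\supseteq c^*H'\wt{\varepsilon^{k+1}}c .
\]
Choose finitely many hermitian generators $h_l$ of $N$ as a right $R$-module. The hermitian elements of $J^2\pi^{k+1}$ are exactly the sums $\sum_l4\re(c^*h_lv_l)$ with $v_l\in H'\wt\varepsilon$.

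Clear denominators by powers of $\eta$ if $H'\ne H$, using the same power for $c$ and the $v_l$, and lift everything to $S$. For $h=h_l$ fix $m_\pm=\pm h+e_\pm\in M$ with $\nu(e_\pm)\le\varepsilon\nu(h)$. For $v=v_l$,
\[
(c+v)^*m_+(c+v)+(c-v)^*m_-(c-v)=4\re(c^*hv)+c^*(e_++e_-)c+\cdots,
\]
where the omitted terms have value at most $\varepsilon^2\nu(c^*hc)$. Sum over $l$. In $H'$, the second terms contribute a fixed element of $J^2\pi^{k+1}$, independent of the $v_l$. Hence every nonzero hermitian element of $J^2\pi^{k+1}$ is an initial form of an element of $M$, up to an even power of $\eta$ if $H'\ne H$. This proves \eqref{gcd}.

Choose $k$ with $I_k\ne0$ such that the set $\mathcal Z$ of maximal ideals containing $I_k$ has the least size. By \eqref{gcd}, $\sigma\mathcal Z=\mathcal Z$. So $I_k$ contains a nonzero $\sigma$-stable ideal $I$, namely a power of the product of the members of $\mathcal Z$. Then $IH'$ is a graded ideal whose part of weight $\varepsilon^k$ lies in $\cN'$. Apply Lemma \ref{ideal} to $H\cap IH'\cap(IH')^*$. Multiplying its generator by a suitable $z$, and by a power of $\eta$ if $H'\ne H$, gives the required element.
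\end{proof}

\begin{lemma}\label{step2}
There are a hermitian $g\in S$ with $\bar g$ central, and $\varpi\in K$ with $|\varpi|>1$, such that $\kappa(g)|\varpi|<1$.
\end{lemma}

\begin{proof}
Take $zF$ from Lemma \ref{step1}. As $\cN$ is $*$-stable, we may assume that $z$ is hermitian. Lift $z$ and $F$ to hermitian elements $z\in K$ and $\varphi\in S$.

If $\Gamma(G)$ is dense, choose $u,v\in K$ with $uzv=1$ and $|u|/|v|$ close to $1$. By \eqref{bal}, $\kappa(\varphi)<1$. Take $g=\varphi$ and $|\varpi|$ close to $1$.

If $\Gamma(G)$ is cyclic, then $\varphi$ has a gap $\beta$. Indeed, the nonzero ratios $\nu([\varphi,a])/(\nu(\varphi)|a|)$ for $a\in K^\times$ are less than $1$ and lie in finitely many cosets of $\Gamma(G)$. Put $h=\re(z\varphi)$. It agrees with both $z\varphi$ and $\varphi z$ up to relative error $\beta$. Choose $m_\pm=\pm h+e_\pm\in M$ with $\nu(e_\pm)\le t\nu(h)$ and $t<1$. For $c_\pm=\varphi\mp z^{-1}e_\pm/2$ we have
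\[
c_\pm^*m_\pm c_\pm=\pm\varphi h\varphi+\Big(\varphi e_\pm\varphi-\tfrac12e_\pm z^{-1}h\varphi-\tfrac12\varphi hz^{-1}e_\pm\Big)+\cdots .
\]
Relative to $\nu(\varphi h\varphi)$, the bracket is bounded by $t\beta$ and the omitted terms by $t^2$. We can repeat this with $(\varphi h\varphi,\varphi^3)$ in place of $(h,\varphi)$, keeping $z$ and $\beta$. Thus $\kappa(h)$ can be made arbitrarily small. By \eqref{bal}, the same holds for $g=\re(z^{-1}h)$, whose initial form is a power of $F$.
\end{proof}

\begin{lemma}\label{step3}
There is a seminorm $\rho\le\nu$ on $S$, different from $\nu$, for which $M$ is not dense.
\end{lemma}

\begin{proof}
Take $g$ and $\varpi$ from Lemma \ref{step2}. There are $0<\tau<1$ and $e_\pm$ with
\[
\pm g+e_\pm\in M,\qquad|\varpi|\,\nu(e_\pm)\le\tau^2\nu(g),\qquad\nu(\varpi^jg\varpi^{-j}-g)\le\tau^2\nu(g)\quad(j\in\Z).
\]
The last bound holds for all $j$ once it holds for $j=1$. A \emph{$k$-word} is a product $u_0gu_1g\cdots gu_k$ with $u_j\in S$. Let $a_k\le1$ be the supremum of $\kappa$ on nonzero $k$-words. The sequence $a_k$ is nonincreasing.

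Write a $(2l+1)$-word as $w=ugv$ with $l$-words $u,v$. Choose $j$ such that the values of $u'=u\varpi^j$ and $v'=\varpi^{-j}v$ differ by a factor of at most $|\varpi|$. Then $w-u'gv'$ is a $2l$-word of value at most $\tau^2\nu(w)$. By \eqref{pol}, each $\re(\lambda u'gv')$ differs from an element of $M$ by a sum of $2l$-words of value at most $\tau^2\nu(w)$. Hence $a_{2l+1}\le\tau^2a_{2l}$, and so $a_k\le\tau^k$ for all $k$.

Define $\rho(f)$ as the infimum of $\max_j\tau^{k_j}\nu(w_j)$ over all ways of writing $f$ as a finite sum of $k_j$-words $w_j$. Then $\omega\le\rho\le\nu$. In particular $\rho(1)=1$, so $\rho$ is a seminorm. Also $\rho(g)<\nu(g)$. If $\rho(m_\pm\mp1)<1$ for some $m_\pm\in M$, then $\omega(1)<1$, which is false.
\end{proof}

\begin{proposition}\label{improve}
There is a valuation $\nu'\le\nu$ on $S$, different from $\nu$, for which $M$ is not dense.
\end{proposition}

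\begin{proof}
Take $\rho$ from Lemma \ref{step3}, and put $C=Z(G)$. Apply Lemma \ref{ideal} to the kernel of $H\to\gr_\rho S$. After shifting $\eta$, the element $\bar\eta$ is central and the kernel is generated by a hermitian $Q\in C[\bar\eta]$ of degree $d\ge1$ with no term in $\bar\eta^{d-1}$. Lift $Q$ coefficientwise to $q=\eta^d+\sum_{k\ge2}q_k\eta^{d-k}$.

\emph{Gaps.} Since $\rho=\nu$ in degrees below $d$, we have $\nu([q,a])\le\rho(q)|a|$ for $a\in K$. So $q$ has a gap. The coefficient of $\eta^{d-1}$ in $[q,a]$ is $d\delta(a)$, so $\eta$ has a gap. The identity
\[
\sum_k[q_k,a]\eta^{d-k}=[q,a]-[\eta^d,a]-\sum_kq_k[\eta^{d-k},a]
\]
then shows that every nonzero $q_k$ has a gap.

The initial forms of elements of $K$ with a gap span a graded subfield $C_0\subseteq C$, which is algebraically closed in $C$. To see the latter, let $\bar c\in C$ have minimal polynomial $P=\sum\bar b_kX^k$ over $C_0$, of weight $\gamma$. Then $s=\sum b_kc^k$ has $|s|<\gamma$. Since $P'(\bar c)\ne0$, the left side of
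\[
\sum b_k[c^k,a]=[s,a]-\sum[b_k,a]c^k
\]
has value $\gamma|[c,a]|/|c|$. The right side shows that $c$ has a gap.

Therefore the factorization $Q=\prod P_j^{l_j}$ into distinct monic irreducibles of $C[\bar\eta]$ takes place in $C_0[\bar\eta]$. Lifts of nonzero homogeneous elements of $C_0[\bar\eta]$ have gaps.

\emph{Splitting.} The Chinese remainder theorem gives $f_j\in S$ of value $1$, each with a gap $\beta$, whose initial forms are the idempotents belonging to the factors $P_j^{l_j}$ modulo $Q$. Let $T$ be the $\rho$-completion of $S$. By Hensel's lemma, there is an idempotent $e_j\in T$ that commutes with $f_j$ and has $\rho(e_j-f_j)<1$.

On $e_jT(1-e_j)$ and on $(1-e_j)Te_j$, the map $\ad f_j$ is isometric. On the other hand, $\rho((\ad f_j)^kh)\le\beta^k\nu(h)$ for $h\in S$. So both corners vanish, and $e_j$ is central. An idempotent of value less than $1$ is zero. Hence the $e_j$ are orthogonal, have sum $1$, and are permuted by $*$ in the same way as the $P_j$.

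Let $\hat M\ne T_h$ be the closure of $M$. If $e_j^*\ne e_j$, then $c=e_j-e_j^*$ satisfies $c^*mc=-(e_j+e_j^*)m$. Since $M-M=S_h$, this gives $(e_j+e_j^*)T_h\subseteq\hat M$. So there is a $j$ with $P_j$ hermitian such that $e_jM$ is not dense in $e_jT_h$.

Let $\varphi$ be a monic hermitian lift of $P_j$, and put $l=l_j$. Then $\rho(e_j\varphi^l)<\nu(\varphi)^l$. For $\tau$ near $1$, Lemma \ref{aug} gives a valuation $\nu_\tau$. Expansion in powers of $\varphi$ shows that $\rho(e_jh)\le\tau^{-l}\nu_\tau(h)$ for all $h\in S$. Hence $M$ is not dense for $\nu'=\nu_\tau$.
\end{proof}

\subsection{Extending a compatible valuation}
For a cone $M$ in $K[\theta;\delta]$, let $C_k$ be the set of coefficients of $\theta^k$ in the elements of $M$ of degree at most $k$. It is a cone in $K$.

\begin{proposition}\label{extend}
Let $K$ be an ungraded tower, and let $M\ne S_h$ be a cone in $S=K[\theta;\delta]$ with $M-M=S_h$. Suppose that $C_k=K_h$ for some $k$. Let $j$ be the least degree of a nonzero element of $M$. Then $C_j$ is nonzero and pointed. Every nontrivial valuation on $K$ compatible with $C_j$ extends to a multiplicative seminorm on $S$ compatible with $M$.
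\end{proposition}

\begin{proof}
\emph{The cones $C_k$.} Let $m\in M$ have degree $a$ and leading coefficient $c\ne0$. Let $l\ge1$, and suppose that $C_k=K_h$ for $a+l<k\le a+2l$. We claim that $C_{a+l}=K_h$. Choose $m'\in M$ with $\deg(\theta^lm\theta^l+m')\le a+l$. The coefficient of $\theta^{a+l}$ in $(\theta^l+z)^*m(\theta^l+z)+m'$ is $z^*c+cz$ plus a constant. It takes all hermitian values as $z$ runs through $K$, which proves the claim.

Clearly $C_k\subseteq C_{k+2}$. With the case $l=1$ of the claim, we get $C_k=K_h$ for all large $k$. Since $M\ne S_h$, there is a largest $j'$ with $C_{j'}\ne K_h$. By the claim, $M$ has no nonzero element of degree less than $j'$. Choose $m\in M$ with $-m\notin M$, and $m'\in M$ with $\deg(m+m')\le j'$. Then $m+m'\ne0$. So $j'=j$, and $C_j$ is nonzero and pointed.

\emph{The derivation is bounded.} Fix a valuation as in the statement, and $\varpi\in K$ with $|\varpi|>1$. Choose $m_\pm=\pm\theta^{j+1}+c_\pm\theta^j+\cdots\in M$, and put $b=\max|c_\pm|$. Let $z^*=-z$ and $|z|\le1$. Then
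\[
(1+z)^*m_+(1+z)+(1-z)^*m_-(1-z)
\]
has degree at most $j$. Its coefficient of $\theta^j$ is $2(j+1)\delta(z)$ plus an element of value at most $b$. The same holds for $-z$. Compatibility with $C_j$ forces $|\delta(z)|\le b$. Thus $\delta$ is bounded on the valuation ring. Factoring out powers of $\varpi$, we find $b'$ with $|\delta(z)|\le b'|z|$ for all $z\in K$.

\emph{A Gauss valuation for which $M$ is not dense.} Let $\nu$ be the Gauss valuation of a large radius $r$. We claim that every $f\in S_h$ can be written as
\begin{equation}\label{reduce}
f=m+w,\qquad m\in M,\quad\deg w\le j,\quad\nu(w)\le\nu(f).
\end{equation}
Fix pairs $m_\pm\in M$ with leading coefficients $\pm1$, one pair of degree $j+1$ and one of degree $j+2$. Enlarge $b'$ so that it bounds all their coefficients, and take $r\ge b'|\varpi|$. Let $f$ have degree $k>j$ and leading coefficient $c$. Take for $u$ a power of $\varpi$, and put $v=(u^*)^{-1}c/2$, in such a way that $|u|^2,|v|^2\le|\varpi||c|$. Using the pair of degree $k-2a$, put
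\[
m=\tfrac12\theta^a\big((u+v)^*m_+(u+v)+(u-v)^*m_-(u-v)\big)\theta^a\in M .
\]
Its leading term is $c\theta^k$, and $\nu(m-c\theta^k)\le|\varpi||c|b'r^{k-1}\le\nu(f)$. So \eqref{reduce} follows by induction on $k$.

Now take $m_0\in M$ of degree $j$, with leading coefficient $c_0$. If $M$ were dense, some $m_1\in M$ would have $\nu(m_0+m_1)<|c_0|r^j$. Apply \eqref{reduce} to $-m_0-m_1$. This gives $-m_0-w\in M$ with $\deg w\le j$ and $\nu(w)<|c_0|r^j$, contrary to compatibility with $C_j$.

\emph{A minimal seminorm.} Consider the multiplicative seminorms $\mu\le\nu$ for which $M$ is not dense. By Lemma \ref{dense}(1), this set is closed under infima of chains. So it has a minimal element $\mu$, to which we apply Theorem \ref{struct} and Corollary \ref{grtower}.

In case (i), $\hat S$ is a division algebra, and $M$ is compatible by Lemma \ref{dense}(2). In case (ii), suppose that $M$ is not compatible. Its closure in $L[\eta]$ then satisfies the hypotheses of \S\ref{ss51}. Proposition \ref{improve} gives a smaller valuation on $L[\eta]$ for which this closure is not dense. Since $S$ is $\mu$-dense in $L[\eta]$, the restriction to $S$ differs from $\mu$. This contradicts minimality.
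\end{proof}

\begin{theorem}\label{exist}
Let $D\ne\C$ be an ungraded tower. Every nonzero pointed cone $M$ in $D$ is compatible with a nontrivial valuation.
\end{theorem}

\begin{proof}
We use induction along the chain. Let $K\subseteq D$ be the last step.

If $K=\C$, then $D=\C(\theta)$. By Witt's theorem \cite{Wit}, a totally indefinite quadratic form of dimension at least $3$ over $\R(\theta)$ is isotropic. So every finite subset of $M\setminus\{0\}$ has constant sign at some ordering. By compactness, so does $M\setminus\{0\}$. The natural valuation of that ordering is as required. From now on let $K\ne\C$.

\emph{A finite step of type {\rm(A)}.} Write $D=K[\theta]/(q)$ with $\theta$ central and $q$ central and hermitian. The inverse image of $M$ satisfies the hypotheses of Proposition \ref{extend}. By induction, its cone $C_j$ is compatible with a nontrivial valuation on $K$. The resulting seminorm vanishes on $q$, since $\pm q$ lie in the cone. So it descends to $D$.

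\emph{An infinite step of type {\rm(A)}.} Choose a finite subextension $K_1$ with $M\cap K_1\ne0$, and a nontrivial valuation on $K_1$ compatible with $M\cap K_1$. For any larger finite subextension $K_2$, Proposition \ref{extend} applies over $K_1$ with $j=0$. So the valuation has an extension compatible with $M\cap K_2$. The values that these extensions take on a given element are bounded, since a central element is bounded in terms of its minimal polynomial. Tychonoff's theorem gives a compatible extension to $D$.

\emph{A step of type {\rm(D)}.} Let $S=K[\theta;\delta]$. By Lemma \ref{ideal}, the ideal generated by $M\cap S$ has a central hermitian generator. Dividing $M$ by it does not change the compatible valuations. So we may assume that $M_S=M\cap S$ satisfies $M_S-M_S=S_h$. By clearing denominators, a valuation compatible with $M_S$ is compatible with $M$.

If all the cones $C_k$ of $M_S$ are pointed, the valuation $2^{\deg}$ is compatible. Otherwise, induction and Proposition \ref{extend} give a multiplicative seminorm $\mu$ that is compatible with $M_S$ and nontrivial on $K$. If its kernel is zero, we are done.

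If not, the kernel is $(q)$ with $q$ central and hermitian, and $S/(q)$ is a domain. Consider the $q$-adic valuation of $D$. If $M$ were dense for it, there would be $m_\pm\in M$ congruent to $\pm1$ modulo $q$. Choose $c\in S\setminus(q)$ with $m_\pm c\in S$. Then the elements $c^*m_\pm c\in M_S$ have nonzero $\mu$-value, while their sum lies in $(q)$. This is impossible. So the $q$-adic valuation is compatible with $M$, by Lemma \ref{dense}(2).
\end{proof}

\section{Baer orderings on $\An$ and $\Dn$}\label{s6}

We now combine Theorems \ref{residue} and \ref{exist} with the standard Baer--Krull construction; compare \cite{Pre,Hol}. The total cones of an algebra are its Baer orderings and their negatives.

\begin{theorem}\label{total}
Let $D$ be an ungraded regular tower.
\begin{enumerate}
\item If $D\ne\C$, every total cone is compatible with a nontrivial valuation. The residue algebra $E$ of such a valuation is a regular tower of smaller dimension.
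\item For a nontrivial valuation with value group $\Gamma$, the compatible total cones of $D$ correspond bijectively to the families of total cones of $E$ indexed by $\Gamma/\Gamma^2$.
\item Every nonzero pointed cone of $D$ is contained in a total cone.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from Theorem \ref{exist}, Corollary \ref{grtower} and Theorem \ref{residue}(1).

(2) Let $G=\gr D$. Call a nonempty subset of $G\wt\gamma_h$ a cone if it is closed under addition and under $h\mapsto c^*hc$ for $c\in E$. By Theorem \ref{residue}(2), these correspond to the cones of $E$, and pointed and total ones are preserved. A compatible cone $M$ gives pointed cones $\bar M\wt\gamma$, consisting of $0$ and the initial forms of weight $\gamma$. They are total if $M$ is.

Conversely, fix representatives $\gamma$ of $\Gamma/\Gamma^2$ and total cones $P_\gamma\subseteq G\wt\gamma_h$. For $0\ne a\in D_h$, choose $c$ such that $|c^*ac|$ is one of the representatives $\gamma$. Declare $a$ positive if $\overline{c^*ac}\in P_\gamma$. This does not depend on $c$, since two choices differ by an element of value $1$. The initial forms of two positive elements cannot cancel. So the positive elements, together with $0$, form a compatible total cone. The two constructions are mutually inverse.

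(3) We use induction on the dimension. The case $D=\C$ is clear. Otherwise, Theorem \ref{exist} gives a nontrivial valuation compatible with the given cone $M$. By induction, each nonzero $\bar M\wt\gamma$ lies in a total cone $P_\gamma$. As $M\ne0$, this shows that $E$ has a total cone. So we can also choose $P_\gamma$ when $\bar M\wt\gamma=0$. The total cone constructed in (2) contains $M$.
\end{proof}

In particular, every Baer ordering of $\Dn$ is obtained from the two total cones $\pm\R_{\ge0}$ of $\C$ by at most $2n$ nested rounds of liftings.

\begin{proof}[Proof of Theorem \ref{main}]
A pointed cone in an Ore domain generates a pointed cone in the division algebra of fractions, as one sees by clearing denominators.

The algebra $\An(\C)$ is simple, so a proper quadratic module $M$ is pointed. By Proposition \ref{solv} and Theorem \ref{total}(3), it lies in a Baer ordering $P$ of $\Dn$. If $M$ is maximal, then $M=P\cap\An(\C)$. Conversely, a cone strictly containing a Baer ordering is not pointed, so it is not proper.

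A proper quadratic module $M$ of $\An(\R)$ generates a proper quadratic module of $\An(\C)$. Indeed, the component of $(a+ib)^*m(a+ib)$ in $\An(\R)$ is $a^*ma+b^*mb\in M$. So $M$ again lies in a Baer ordering, and both assertions follow.

Let $M$ be maximal in $U(\g)$. By \cite[Theorem 1 and the remark after it]{Cim}, $M\cap-M$ is the hermitian part of a prime $*$-ideal $\mathfrak p$. The image of $M$ in $U(\g)/\mathfrak p$ is pointed. By Proposition \ref{solv} and Theorem \ref{total}(3), it lies in a total cone. By maximality, $M$ is the inverse image of that cone.
\end{proof}

\begin{corollary}\label{pos}
Let $a,g_1,\dots,g_m\in\An(\C)$ be hermitian. The following are equivalent:
\begin{enumerate}
\item $a\in P\setminus\{0\}$ for every Baer ordering $P$ containing $g_1,\dots,g_m$;
\item there is an identity with finitely many terms in $\An(\C)$ of the form
\[
\sum_kc_k^*ac_k=1+\sum_ks_k^*s_k+\sum_{j,k}t_{jk}^*g_jt_{jk}.
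\]
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (2) fails exactly when $-a,g_1,\dots,g_m$ generate a proper quadratic module. By Zorn's lemma and Theorem \ref{main}, this happens exactly when they lie in a Baer ordering.
\end{proof}

A hermitian form $\langle a_1,\dots,a_m\rangle$ with nonzero entries is \emph{weakly isotropic} if $\sum_{j,k}c_{jk}^*a_jc_{jk}=0$ for some $c_{jk}$ that are not all zero. Equivalently, the cone generated by the $a_j$ is not pointed.

\begin{corollary}\label{hasse}
Let $D\ne\C$ be an ungraded regular tower, for instance $\Dn$ with $n\ge1$. For nonzero $a_1,\dots,a_m\in D_h$ with $m\ge1$, the following are equivalent:
\begin{enumerate}
\item $\langle a_1,\dots,a_m\rangle$ is weakly isotropic over $D$;
\item it is indefinite at every Baer ordering of $D$;
\item it is weakly isotropic over the completion of $D$ at every nontrivial valuation.
\end{enumerate}
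\end{corollary}

\begin{proof}
Clearly (1) implies (2) and (3). If (1) fails, the $a_j$ generate a pointed cone $M$. Then (2) fails by Theorem \ref{total}(3). By Theorem \ref{exist}, $M$ is compatible with a nontrivial valuation. The completion has the same graded algebra as $D$. So the initial forms of terms $c^*a_jc$ cannot cancel there either, and (3) fails.
\end{proof}

We close with two examples. The first shows that Baer orderings cannot be replaced by multiplicative orderings. The second shows that the hypotheses on the algebra matter.

\begin{example}\label{hardy}
Grade $\mathcal A_1(\C)$ by $\deg x=1$ and $\deg p=-1$. The top degree defines a valuation on $\mathcal D_1$ with residue field $\C(\theta)$, where $\theta=(xp+px)/2$. By Theorem \ref{total}(2), some Baer ordering contains $1-\theta^2$. So $a=\theta^2-1$ has no certificate as in Corollary \ref{pos} with $m=0$.

On the other hand, the natural valuation of a $*$-ordering has a commutative graded ring \cite{Kle}. Since $[\theta,x]=-ix$, the element $\theta$ is then infinitely large. Hence $\theta^2-1$ is positive in every $*$-ordering.
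\end{example}

\begin{example}
Let $A$ be generated by unitaries $u,v$ with $uv=qvu$, where $|q|=1$ and $q\ne1$. The canonical trace shows that the sums of hermitian squares form a pointed cone. For $h=u+u^*$ we have $v^{-k}hv^k=q^ku+\bar q^ku^*$, and $0$ is a convex combination of these elements. So $A$ has no Baer ordering. Thus steps twisted by automorphisms cannot be allowed in the definition of a tower.

Theorem \ref{main} also fails for $U(\mathfrak{su}_2)$. The elements that are positive semidefinite in the two-dimensional representation form a maximal proper quadratic module $M$ with $M\cup-M\ne U(\mathfrak{su}_2)_h$.
\end{example}

\end{document}
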